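\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newcommand{\tvs}{\operatorname{tvs}}

\title{Irregular Subgraphs Under Minimum Degree Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph with minimum degree $\delta\ge1$ and $n\ge 10^6\delta^8$ vertices has a spanning subgraph in which no degree occurs more than $\frac{n}{\delta+1}+1$ times. This proves the minimum degree conjecture of Alon and Wei for every fixed $\delta$ and all large $n$, with the best possible additive constant.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $G=(V,E)$ be a graph on $n$ vertices and let $H$ be a spanning subgraph of $G$. We write $d(v)$ and $d_H(v)$ for the degrees of a vertex $v$ in $G$ and in $H$. Let $m(H,k)$ be the number of vertices with $d_H(v)=k$, and let $m(H)=\max_k m(H,k)$.

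Every graph on at least two vertices has a repeated degree, and one may ask how few repetitions a spanning subgraph can have. The question grew out of work on irregularity strength \cite{FL,FGKP,PW}. Alon and Wei \cite{AW} made two conjectures about it. The first says that every $d$-regular graph has a spanning subgraph $H$ with $|m(H,k)-\frac{n}{d+1}|\le2$ for $0\le k\le d$. The second concerns all graphs.

\begin{conjecture}[Alon and Wei]\label{conj}
Every graph with $n$ vertices and minimum degree $\delta$ has a spanning subgraph $H$ with $m(H)\le\frac{n}{\delta+1}+2$.
\end{conjecture}

Much is known about the first conjecture. Its asymptotic form was proved in growing ranges of $d$ in \cite{FGKP,AW,FLP}, and for all $d=o(n)$ by Montgomery, Pokrovskiy and Sudakov \cite{MPS}. Ma and Xie \cite{MX} proved it with $2d^2$ in place of $2$, and the cubic case was settled in \cite{MX,LPS}. Recently Cao, Tang and Wu \cite{CTW} proved it for $d\le n^{1/12-\varepsilon}$ and large $n$.

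These results assume regularity. For Conjecture \ref{conj}, the best bounds we know of are those of \cite{AW}: one can always achieve $m(H)\le(1+o(1))\lceil\frac{n}{\delta+1}\rceil+2$, and the factor $1+o(1)$ can be omitted when $\delta^{1.24}\ge n$ and $n$ is large. For fixed $\delta$ this leaves an error of $o(n)$. Our main result removes that error, with no assumption on the maximum degree.

\begin{thm}\label{main}
Let $\delta\ge1$ be an integer, and let $G$ be a graph with $n\ge10^6\delta^8$ vertices and minimum degree at least $\delta$. Then $G$ has a spanning subgraph $H$ with
$$m(H)\le\frac{n}{\delta+1}+1.$$
\end{thm}

Thus Conjecture \ref{conj} holds whenever $\delta\le(n/10^6)^{1/8}$. We do not settle it for larger $\delta$.

The constant $1$ in Theorem \ref{main} cannot be lowered. Indeed, if $G$ is $\delta$-regular then $(\delta+1)m(H)\ge n$. Equality forces each of $0,1,\dots,\delta$ to occur equally often, so that the degrees of $H$ sum to $n\delta/2$, and this number must be even. Now let $\delta\equiv1$ or $2\pmod 4$, and let $G$ consist of an odd number of disjoint copies of $K_{\delta+1}$. Then $n\delta/2$ is odd, so every $H$ has $m(H)\ge\frac{n}{\delta+1}+1$.

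On the way to Theorem \ref{main} we prove an estimate that holds for every $n$.

\begin{thm}\label{general}
Let $G=(V,E)$ be a graph, let $\Delta\ge1$ be an integer, let $(V_1,\dots,V_r)$ be a partition of $V$, and let $h:V\to\mathbb Z$. Then $G$ has a spanning subgraph $H$ such that, for all $j\in[r]$ and $k\in\mathbb Z$,
$$|\{v\in V_j: d_H(v)+h(v)=k\}|\le\sum_{v\in V_j}\frac{1}{\min\{d(v),\Delta\}+1}+\frac r2(\Delta+1)^2(\Delta+2).$$
\end{thm}

Taking $r=1$, $h=0$ and $\Delta=\delta$ gives $m(H)\le\frac{n}{\delta+1}+O(\delta^3)$. To our knowledge, this is the first bound for Conjecture \ref{conj} whose error does not depend on $n$.

Theorem \ref{general} also applies to the total vertex irregularity strength $\tvs(G)$, introduced in \cite{BJMR}. This is the least $t$ for which the vertices and edges can be labeled from $[t]$ so that the vertices have distinct weights, where the weight of a vertex is its own label plus the labels of its edges. Every $\delta$-regular graph has $\tvs(G)\ge\frac{n+\delta}{\delta+1}$, and Shan and Zhong \cite{SZ} showed that the ceiling of this bound is attained when $n$ is large in terms of $\delta$. For graphs of minimum degree $\delta$, it is known that $\tvs(G)\le3\lceil n/\delta\rceil+1$ \cite{AKP}, and the leading coefficient tends to $1$ as $\delta\to\infty$ by \cite{PW}. We obtain the optimal leading term for every $\delta$.

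\begin{cor}\label{cor}
Every graph $G$ with $n$ vertices and minimum degree $\delta\ge1$ satisfies $\tvs(G)\le\frac{n}{\delta+1}+165\delta^3$.
\end{cor}

\begin{proof}
Let $T$ be the least even integer with $T\ge\frac n{\delta+1}+162\delta^3$. Let $V_1$ be the set of vertices of degree at most $2\delta$, and let $V_2=V\setminus V_1$. Put $h=0$ on $V_1$ and $h(v)=\lfloor\frac12\lceil2d(v)/T\rceil\rfloor$ on $V_2$. Take $H$ from Theorem \ref{general} with $\Delta=2\delta+1$; the error term is at most $80\delta^3$.

Assign to $v$ the block of integers $(kT,(k+1)T]$, where $k=d_H(v)+h(v)$. Each block is assigned to at most $\frac{n}{2\delta+2}+80\delta^3\le T/2$ vertices of $V_2$, and to at most $\frac n{\delta+1}+160\delta^3\le T-2\delta$ vertices in total.

Label the edges of $H$ by $T+1$ and the other edges by $1$. By choosing the label of $v$, we can give $v$ any weight in $d(v)+Td_H(v)+[T]$. If $v\in V_2$, this interval contains one half of the block of $v$. If $v\in V_1$, it contains all but at most $2\delta$ elements of that block. So we can greedily choose distinct weights, each in the assigned block, first for $V_2$ and then for $V_1$. Hence $\tvs(G)\le T+1$.
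\end{proof}

The main idea of our proof comes from Wang and Wu \cite{WW}, who refined a method of Cs\'oka, Lo, Norin, Wu and Yepremyan \cite{CLNWY} to partition a graph into two parts with prescribed average degrees. They start from a fractional solution of two multilinear inequalities. Both are linear in the variables of two non-adjacent vertices, so the fractional support can be shrunk to a clique, which is then handled by a second, linear, step.

We also work in two steps, but with $O(\delta)$ objective functions. In the first step the same cancellation shrinks the fractional support until it has no large independent set. We then give up a few terms of the objective, in the manner of Beck and Fiala \cite{BF}, and repeat. Our fractional solution is the random threshold subgraph used in \cite{FGKP,AW}, combined with the familiar device of splitting vertices of large degree. In the second step we add and delete single edges and track the partial sums of the numbers $m(H,k)$, as Ma and Xie \cite{MX} do. The edges needed for this are supplied by additional objective functions in the first step.

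\section{A strengthened version of Theorem \ref{main}}

Let $G=(V,E)$ have $n$ vertices and minimum degree at least $\delta\ge1$. Put
$$R=\{v:d(v)=\delta\},\qquad S=\{v:\delta<d(v)\le2\delta\},\qquad B=\{v:d(v)>2\delta\}.$$
We begin with the case in which $S$ or $B$ is large.

\begin{clm}\label{easy}
If $|S|\ge240\delta^5$ or $|B|\ge160\delta^4$, then $G$ has a spanning subgraph $H$ with $m(H)\le\frac n{\delta+1}$.
\end{clm}

\begin{proof}
Apply Theorem \ref{general} with $r=1$, $h=0$ and $\Delta=2\delta+1$. The error term is at most $40\delta^3$. A vertex of $R$ contributes $\frac1{\delta+1}$ to the sum. A vertex of $S$ contributes at most $\frac1{\delta+2}\le\frac1{\delta+1}-\frac1{6\delta^2}$, and a vertex of $B$ contributes $\frac1{2\delta+2}\le\frac1{\delta+1}-\frac1{4\delta}$. So the sum is at most $\frac n{\delta+1}-40\delta^3$.
\end{proof}

The next theorem says that, in our range, the counting and parity obstructions described in the introduction are the only ones.

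\begin{thm}\label{main2}
Let $\delta\ge1$ be an integer, and let $G$ be a graph with $n\ge10^6\delta^8$ vertices and minimum degree at least $\delta$. Let $K$ be an integer such that
\begin{enumerate}
\item[(1)] $(\delta+1)K\ge n$;
\item[(2)] if $(\delta+1)K=n$, then $n\delta/2$ is even.
\end{enumerate}
Then $G$ has a spanning subgraph $H$ with $m(H)\le K$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The integer $K=\lfloor\frac n{\delta+1}\rfloor+1$ satisfies $(\delta+1)K>n$, so Theorem \ref{main2} applies.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{main2}}

We start with the rounding lemma. Note that a single function $f_j$ may depend on arbitrarily many variables. This is what lets us handle vertices of large degree.

\begin{lem}\label{round}
Let $X=(X_i)$ be a finite family of independent random variables, and fix a norm on $\mathbb R^D$. For each $j$ in a finite set $J$, let $f_j$ be an $\mathbb R^D$-valued measurable function that depends only on a set $A_j$ of the variables, and any two of whose values are at distance at most $L$. Suppose that each variable lies in at most $t$ of the sets $A_j$. Then there is an outcome $x$ with
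$$\Big\|\sum_{j\in J}f_j(x)-\mathbb E\sum_{j\in J}f_j(X)\Big\|\le LD\,\frac{t(t+1)}2.$$
\end{lem}

\begin{proof}
For a product distribution $\mu=(\mu_i)$, let $F(\mu)=\sum_j\mathbb E_\mu f_j$. The mean of a bounded random vector in $\mathbb R^D$ is a convex combination of finitely many of its values. So we can replace the $\mu_i$, one at a time, by finitely supported distributions without changing $F(\mu)$.

Call a variable \emph{fractional} if its distribution is not a point mass. We use induction on $t$, assuming only that each fractional variable lies in at most $t$ of the sets $A_j$, and we find $x$ in the support of $\mu$. If $t=0$, then each $f_j$ is constant on the support and there is nothing to prove.

Let $t\ge1$. Choose a product distribution $\nu$ such that
\begin{itemize}
\item[(i)] $F(\nu)=F(\mu)$, and $\operatorname{supp}\nu_i\subseteq\operatorname{supp}\mu_i$ for all $i$;
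\item[(ii)] subject to (i), $\sum_i|\operatorname{supp}\nu_i|$ is minimum.
\end{itemize}
Call two variables \emph{adjacent} if they lie in a common set $A_j$. Let $I$ be a maximal set of pairwise non-adjacent variables that are fractional for $\nu$.

We claim that $|I|\le D$. For each $i\in I$, take two points of $\operatorname{supp}\nu_i$ and move mass $\theta_i$ from the first to the second. Each $\mathbb E_\nu f_j$ is multilinear in the distributions $\nu_i$ and involves at most one $i\in I$. Hence $F$ changes by exactly $\sum_{i\in I}\theta_iw_i$, for some fixed vectors $w_i\in\mathbb R^D$. If $|I|>D$, we can choose $\theta\ne0$ so that this sum vanishes, and scale $\theta$ until some mass first becomes zero. This contradicts (ii).

Let $J'$ be the set of those $j$ for which $A_j$ meets $I$, so that $|J'|\le Dt$. By the maximality of $I$, every fractional variable that lies in some $A_j$ lies in one with $j\in J'$. Thus each fractional variable lies in at most $t-1$ of the sets $A_j$ with $j\notin J'$. By induction, applied to $\nu$ and $J\setminus J'$, some $x$ in the support of $\nu$ satisfies
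$$\Big\|\sum_{j\notin J'}\big(f_j(x)-\mathbb E_\nu f_j\big)\Big\|\le LD\,\frac{(t-1)t}2.$$
Each $j\in J'$ has $\|f_j(x)-\mathbb E_\nu f_j\|\le L$. These terms add at most $LDt$, and the lemma follows.
\end{proof}

Next we describe the fractional solution. Fix $\Delta\ge1$. For each vertex $v$, let $c(v)=\min\{d(v),\Delta\}$ and choose a set $E_v$ of $c(v)$ edges at $v$. Take independent uniform random variables in $[0,1]$: one variable $x_v$ for each vertex $v$, and one variable $y_{v,e}$ for each edge $e\notin E_v$ at $v$. Put $z_{v,e}=x_v$ if $e\in E_v$, and $z_{v,e}=y_{v,e}$ otherwise. Define a random spanning subgraph $\mathbf H$ by
$$e=uv\in E(\mathbf H)\iff z_{u,e}+z_{v,e}>1.$$

\begin{fact}\label{model}
Both of the following hold:
\begin{enumerate}
\item[(1)] for each vertex $v$, the degree $d_{\mathbf H}(v)$ lies in any given residue class modulo $\Delta+1$ with probability at most $\frac1{c(v)+1}$;
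\item[(2)] the edges on which any one variable is used span at most $\Delta+1$ vertices.
\end{enumerate}
\end{fact}

\begin{proof}
The variables $z_{u,uv}$ with $u\in N(v)$ belong to different vertices, so they are independent. The number of edges of $E_v$ in $\mathbf H$ counts how many of $c(v)$ independent uniform numbers $1-z_{u,uv}$ lie below $x_v$. Hence it is uniform on $\{0,\dots,c(v)\}$. The remaining edges at $v$ are determined by other variables. Given these, $d_{\mathbf H}(v)$ is uniform on $c(v)+1\le\Delta+1$ consecutive integers, which proves (1).

For (2), note that $x_v$ is used on a star with at most $\Delta$ edges, and $y_{v,e}$ on a single edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Index the coordinates of $\mathbb R^D$, where $D=r(\Delta+1)$, by $[r]\times\mathbb Z_{\Delta+1}$. For $v\in V_j$, let $f_v$ be the unit vector with index $(j,\,d_{\mathbf H}(v)+h(v))$. By Fact \ref{model}(2), Lemma \ref{round} applies with the maximum norm, $L=1$ and $t=\Delta+1$. By Fact \ref{model}(1), each coordinate of $\mathbb E\sum_vf_v$ with first index $j$ is at most $\sum_{v\in V_j}\frac1{c(v)+1}$. The outcome given by the lemma therefore defines the required subgraph.
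\end{proof}

For the rest of the paper, let $G$ and $K$ be as in Theorem \ref{main2}, and let $\mathbf H$ be defined with $\Delta=2\delta+1$. By Claim \ref{easy}, we may assume that
\begin{equation}\label{few}
|S|<240\delta^5\qquad\text{and}\qquad|B|<160\delta^4.
\end{equation}
Only vertices of $S\cup B$ can have degree greater than $\delta$ in a subgraph, and $|S|+|B|<400\delta^5\le K$. So it suffices to find $H$ with $m(H,k)\le K$ for $0\le k\le\delta$.

We first choose the edges that will be used for corrections.

\begin{clm}\label{structure}
There is a set $M\subseteq E$ of one of the following two kinds:
\begin{enumerate}
\item[(a)] $M$ is a matching in $G[R]$, and $|M|\ge n/8$;
\item[(b)] $M$ is a star with center $w\in B$ and leaves in $R$, and $|M|\ge n/(640\delta^3)$.
\end{enumerate}
\end{clm}

\begin{proof}
Take a maximal matching in $G[R]$, and suppose that it has fewer than $n/8$ edges. As $|S|+|B|\le n/8$, at least $5n/8$ vertices of $R$ are unmatched. They form an independent set, which sends out at least $5n\delta/8$ edges. At most $n\delta/4$ of these edges end at matched vertices, and at most $2\delta|S|\le n\delta/8$ end in $S$. So at least $n\delta/4$ end in $B$, and (b) follows from \eqref{few}.
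\end{proof}

Fix such a set $M$. Let $H$ be a spanning subgraph and let $e$ be an edge of $G$ at a vertex $u\in R$. The \emph{height} of $e$ at $u$ is the number of edges of $H$ at $u$ other than $e$, so it lies in $\{0,\dots,\delta-1\}$. If the height is $i$, then adding $e$ to $H$ raises the degree of $u$ from $i$ to $i+1$, and deleting $e$ does the reverse.

For $0\le\ell\le\delta-1$, we define the edges of \emph{type} $\ell$ as follows.
\begin{itemize}
\item In case (a), fix an order of the two ends of each edge of $M$. An edge $uv\in M$ has type $\ell$ if its heights at $u$ and $v$ are $\lceil\ell/2\rceil$ and $\delta-1-\lfloor\ell/2\rfloor$, respectively.
\item In case (b), an edge $wu\in M$ has type $\ell$ if its height at $u$ is $\ell$.
\end{itemize}
An edge has at most one type. We call it \emph{present} if it belongs to $H$, and \emph{absent} otherwise.

\begin{lem}\label{types}
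Let $e\in M$ and $0\le\ell\le\delta-1$. In $\mathbf H$, each of the events ``$e$ is present and has type $\ell$'' and ``$e$ is absent and has type $\ell$'' has probability at least $\frac1{32\delta^4}$ in case (a), and at least $\frac1{2\delta^2}$ in case (b).
\end{lem}

\begin{proof}
First consider case (b), and let $e=wu$. Arrange the $\delta+1$ numbers $x_u$ and $1-z_{u',uu'}$, $u'\in N(u)$, in increasing order. This order is uniformly random. If $x_u$ and $1-z_{w,e}$ occupy places $\ell+1$ and $\ell+2$, then $e$ has type $\ell$, and the order of these two numbers decides whether $e$ is present. Each of the two orders has probability $\frac1{\delta(\delta+1)}\ge\frac1{2\delta^2}$.

Now consider case (a), and let $e=uv$ and $N=\delta-1$. Write $\beta(j)=2^{-j}\binom j{\lfloor j/2\rfloor}$. The sequence $\beta(j)$ is non-increasing, and the standard bound $\binom{2j}j\ge4^j/(2\sqrt j)$ for $j\ge1$ gives $\beta(N)\ge1/\sqrt{2\delta}$. We will also use that, for $0\le j\le N$, each of
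\begin{equation}\label{central}
\lceil N/2\rceil-\lceil j/2\rceil\qquad\text{and}\qquad\lfloor N/2\rfloor-\lfloor j/2\rfloor
\end{equation}
equals $\lfloor(N-j)/2\rfloor$ or $\lceil(N-j)/2\rceil$.

Call a variable $z$ \emph{positive} if $z>\frac12$ and \emph{negative} otherwise, and call $|z-\frac12|$ its \emph{size}. All signs and sizes are independent. Almost surely, an edge lies in $\mathbf H$ if and only if, of its two variables, the one of larger size is positive. Put
$$U=\{z_{a,au}:a\in N(u)\setminus\{v\}\},\qquad W=\{z_{a,av}:a\in N(v)\setminus\{u\}\}.$$
Each of these is a set of $N$ variables, and neither contains $x_u$ or $x_v$. Let $U^+$ be the set of positive members of $U$, and let $W^-$ be the set of negative members of $W$. These two sets are disjoint.

Let $\mathcal E$ be the event that $x_u$ is negative, $x_v$ is positive, $|U^+|=\lceil N/2\rceil$ and $|W^-|=\lfloor N/2\rfloor$. Let $j=|U\cap W|$. Consider the outcomes in which exactly $\lceil j/2\rceil$ members of $U\cap W$ are positive. The numbers in \eqref{central} are then the required numbers of positive members of $U\setminus W$ and of negative members of $W\setminus U$. Therefore
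$$\Pr(\mathcal E)\ge\tfrac14\,\beta(j)\,\beta(N-j)^2\ge\tfrac14\,\beta(N)^3.$$

Fix signs for which $\mathcal E$ holds, and list the $N+2$ variables in $U^+\cup W^-\cup\{x_u,x_v\}$ by decreasing size. This order is uniformly random. The height of $e$ at $u$ is the number of members of $U^+$ before $x_u$. Its height at $v$ is $N$ minus the number of members of $W^-$ before $x_v$. Moreover, $e$ is present if and only if $x_v$ comes before $x_u$.

So $e$ has type $\ell$ whenever $x_u$ and $x_v$ occupy places $\ell+1$ and $\ell+2$, and exactly $\lceil\ell/2\rceil$ of the first $\ell$ places are occupied by members of $U^+$. For either order of $x_u$ and $x_v$, this has probability
$$\frac1{\delta(\delta+1)}\cdot\frac{\binom{\ell}{\lceil\ell/2\rceil}\binom{N-\ell}{\lceil N/2\rceil-\lceil\ell/2\rceil}}{\binom N{\lceil N/2\rceil}}
=\frac{\beta(\ell)\,\beta(N-\ell)}{\delta(\delta+1)\,\beta(N)}\ge\frac{\beta(N)}{2\delta^2}.$$
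Hence each of the two events in the lemma has probability at least $\frac{\beta(N)^4}{8\delta^2}\ge\frac1{32\delta^4}$.
\end{proof}

We now carry out the first step, rounding the degree counts and the type counts together.

\begin{lem}\label{first}
There is a spanning subgraph $H_0$ of $G$ such that
\begin{enumerate}
\item[(1)] $\sum_{k=0}^{\delta}\max\{0,\,m(H_0,k)-K\}\le360\delta^3$;
\item[(2)] for each $\ell$, the numbers of present and of absent edges of type $\ell$ are both at least $361\delta^4$ in case (a), and both at least $421\delta^3$ in case (b).
\end{enumerate}
\end{lem}

\begin{proof}
We partition $V$ into \emph{pieces} and attach each edge of $M$ to a different piece. In case (a), the two ends of each edge of $M$ form a piece, to which that edge is attached, and all other pieces are single vertices. In case (b), all pieces are single vertices, and $wu\in M$ is attached to $\{u\}$.

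For each piece $P$ we define a vector $f_P\in\mathbb R^{2\delta+2}\times\m\mathbb R^{2\delta}$. Its first part counts the vertices of $P$ according to their degree in $\mathbf H$ modulo $2\delta+2$. Its second part has a coordinate for each pair consisting of a type and one of the words ``present'' and ``absent''. This coordinate is $1$ if the edge attached to $P$ fits that description, and $0$ otherwise, including when no edge is attached.

The vector $f_P$ is determined by the edges of $\mathbf H$ that meet $P$. By Fact \ref{model}(2), each variable affects at most $2\delta+2$ pieces. Also $\|f_P\|_1\le3$. So Lemma \ref{round} applies with the $\ell_1$-norm, $L=6$, $D=4\delta+2$ and $t=2\delta+2$. It gives a subgraph $H_0$ for which $\sum_Pf_P$ differs from its expectation, in $\ell_1$-norm, by at most
$$3(4\delta+2)(2\delta+2)(2\delta+3)\le360\delta^3.$$

By Fact \ref{model}(1), the expected number of vertices in each residue class is at most $\frac n{\delta+1}\le K$. The degrees $0,\dots,\delta$ lie in distinct classes, so (1) follows. By Claim \ref{structure} and Lemma \ref{types}, each number in (2) is at least
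$$\frac n{256\delta^4}-360\delta^3\ \text{ in case (a)},\qquad\frac n{1280\delta^5}-360\delta^3\ \text{ in case (b)}.$$
As $n\ge10^6\delta^8$, this proves (2).
\end{proof}

Fix $H_0$ as in Lemma \ref{first} and write $n_k=m(H_0,k)$. From now on, heights and types refer to $H_0$. Next we choose the degree counts that we aim for.

\begin{clm}\label{target}
There are integers $q_0,\dots,q_\delta\in[0,K]$ with $\sum_{k=0}^\delta q_k=\sum_{k=0}^\delta n_k$ such that the numbers
$$b_i=\sum_{k=0}^i(n_k-q_k)\qquad(0\le i\le\delta-1)$$
satisfy $|b_i|\le361\delta^3$ and have an even sum.
\end{clm}

\begin{proof}
Let $n'=\sum_{k=0}^\delta n_k$, so that $0<|R|\le n'\le n\le(\delta+1)K$. Start with $q_k=n_k$. While some entry exceeds $K$, move one unit from it to an entry smaller than $K$. By Lemma \ref{first}(1) there are at most $360\delta^3$ moves, and each of them changes each $b_i$ by at most $1$. It remains to arrange that
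$$\sum_{i=0}^{\delta-1}b_i=\sum_{k=0}^\delta kq_k-\sum_{k=0}^\delta kn_k$$
is even.

Suppose first that all $q_k$ equal $K$. Then $n'=n=(\delta+1)K$. So $\sum kn_k$ is the degree sum of $H_0$, which is even, and $\sum kq_k=n\delta/2$ is even by condition (2) of Theorem \ref{main2}.

Otherwise some entry is smaller than $K$, and some entry is positive. Then there are consecutive indices $k,k'$ with $q_k<K$ and $q_{k'}>0$. Indeed, if there were none, the neighbors of an entry smaller than $K$ would be zero, hence so would their neighbors, and so on, giving $n'=0$. If the sum of the $b_i$ is odd, we move one unit from $q_{k'}$ to $q_k$. This changes exactly one $b_i$, by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We obtain $H$ from $H_0$ by adding and deleting edges of $M$. Each vertex of $R$ lies on at most one edge of $M$, so its degree changes by at most $1$. We will ensure the following:
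\begin{enumerate}
\item[(1)] for $0\le i\le\delta-1$, the number of vertices of $R$ whose degree goes from $i$ to $i+1$, minus the number whose degree goes from $i+1$ to $i$, equals $b_i$;
\item[(2)] each vertex outside $R$ either keeps its degree, or has degree greater than $\delta$ in both $H_0$ and $H$.
\end{enumerate}
With $b_{-1}=b_\delta=0$, these give $m(H,k)=n_k-b_k+b_{k-1}=q_k\le K$ for $0\le k\le\delta$, as required.

In case (b), for each $i$ we add $b_i$ absent edges of type $i$ if $b_i>0$, and delete $-b_i$ present edges of type $i$ if $b_i<0$. This is possible by Lemma \ref{first}(2), and it gives (1). The only vertex outside $R$ that is affected is $w$. At least $421\delta^3-361\delta^3>\delta$ present edges of type $0$ are not deleted, so (2) holds as well.

In case (a), condition (2) is automatic. Define $p_0,\dots,p_\delta$ by $p_{2j}=j$ and $p_{2j+1}=\delta-1-j$. Then $p_0,\dots,p_{\delta-1}$ is a permutation of $0,\dots,\delta-1$, and $p_\delta=p_{\delta-1}$. The two heights of an edge of type $\ell$ are $p_\ell$ and $p_{\ell+1}$. So if $\lambda_\ell$ is the net number of edges of type $\ell$ that we add, and $\lambda_{-1}=0$, then condition (1) reads
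$$\lambda_{\ell-1}+\lambda_\ell=b_{p_\ell}\quad(0\le\ell\le\delta-2),\qquad\lambda_{\delta-2}+2\lambda_{\delta-1}=b_{p_{\delta-1}}.$$
Solve these equations in order. For $\ell\le\delta-2$, the number $\lambda_\ell$ is an alternating sum of $b_{p_0},\dots,b_{p_\ell}$. The number $2\lambda_{\delta-1}$ is an alternating sum of all the $b_i$, which is even by Claim \ref{target}. Hence every $\lambda_\ell$ is an integer, and $|\lambda_\ell|\le\sum_i|b_i|\le361\delta^4$.

By Lemma \ref{first}(2), we can add $\lambda_\ell$ absent edges of type $\ell$ whenever $\lambda_\ell>0$, and delete $-\lambda_\ell$ present edges of type $\ell$ whenever $\lambda_\ell<0$. The resulting subgraph $H$ satisfies (1) and (2), so $m(H)\le K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
N. Alon and F. Wei. Irregular subgraphs. \textit{Combin. Probab. Comput.}, \textbf{32} (2023), 269--283.

\bibitem{AKP}
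M. Anholcer, M. Kalkowski and J. Przyby{\l}o. A new upper bound for the total vertex irregularity strength of graphs. \textit{Discrete Math.}, \textbf{309} (2009), 6316--6317.

\bibitem{BJMR}
M. Ba\v{c}a, S. Jendrol', M. Miller and J. Ryan. On irregular total labellings. \textit{Discrete Math.}, \textbf{307} (2007), 1378--1388.

\bibitem{BF}
J. Beck and T. Fiala. ``Integer-making'' theorems. \textit{Discrete Appl. Math.}, \textbf{3} (1981), 1--8.

\bibitem{CTW}
T. Cao, Q. Tang and H. Wu. Irregular subgraph in a regular graph. arXiv:2607.06465 (2026).

\bibitem{CLNWY}
E. Cs\'oka, I. Lo, S. Norin, H. Wu and L. Yepremyan. The extremal function for disconnected minors. \textit{J. Combin. Theory Ser. B}, \textbf{126} (2017), 162--174.

\bibitem{FL}
R.J. Faudree and J. Lehel. Bound on the irregularity strength of regular graphs. \textit{Colloq. Math. Soc. J\'anos Bolyai}, \textbf{52} (1987), 247--256.

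\bibitem{FLP}
J. Fox, S. Luo and H.T. Pham. On random irregular subgraphs. \textit{Random Structures Algorithms}, \textbf{64} (2024), 899--917.

\bibitem{FGKP}
A. Frieze, R.J. Gould, M. Karo\'nski and F. Pfender. On graph irregularity strength. \textit{J. Graph Theory}, \textbf{41} (2002), 120--137.

\bibitem{LPS}
B. Lu\v{z}ar, J. Przyby{\l}o and R. Sot\'ak. Degree-balanced decompositions of cubic graphs. arXiv:2408.16121 (2024).

\bibitem{MX}
J. Ma and S. Xie. Finding irregular subgraphs via local adjustments. arXiv:2406.05675 (2024).

\bibitem{MPS}
R. Montgomery, A. Pokrovskiy and B. Sudakov. Nearly-uniform degree distributions in spanning subgraphs. arXiv:2606.30612 (2026).

\bibitem{PW}
J. Przyby{\l}o and F. Wei. On the asymptotic confirmation of the Faudree--Lehel Conjecture for general graphs. arXiv:2109.04317 (2021).

\bibitem{SZ}
S. Shan and Y. Zhong. Total vertex irregularity strength of cubic and 4-regular graphs. arXiv:2609.30114 (2026).

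\bibitem{WW}
Y. Wang and H. Wu. Graph partitions under average degree constraint. arXiv preprint (February 2022).

\end{thebibliography}
\end{document}
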